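\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{dsfont}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\one}{\mathds{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Entanglement Hamiltonian of a Fermi sea\\ and the lattice Bisognano--Wichmann law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entanglement Hamiltonian of a Fermi sea is shown to be quasi-local, in every dimension and for every subsystem of the lattice.
For convex subsystems, we prove that it has a thermodynamic limit and we express all its couplings through an extremal problem for trigonometric polynomials.
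We also prove a lattice Bisognano--Wichmann law, valid for general shapes and for inhomogeneous systems: near the Fermi surface, the entanglement energy is the physical energy divided by a local temperature, which is an explicit integral along the classical trajectory.
No commuting operator is needed. We apply the results to two models where one exists, the uniform chain and the Krawtchouk chain, and obtain the relation between their entanglement Hamiltonians and their Heun operators.
\end{abstract}

\section{Introduction}

The chopped correlation matrix $C$ of the Krawtchouk chain was diagonalized in \cite{BCSV} by applying the Bethe ansatz to a commuting Heun operator, with a view to the thermodynamic limit and to other models.
We study here this limit for the operator that encodes the whole reduced state, the entanglement Hamiltonian $h=\ln((1-C)/C)$, by methods which require no integrability and work in any dimension.
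For a subsystem of size $L$ in a Fermi sea, we show that $h/L$ is a bounded quasi-local operator with slowly varying couplings (Theorem 1), and we determine its limit when the subsystem is convex (Theorem 2). We then compute $h/L$ near the Fermi surface for general shapes and for inhomogeneous couplings (Theorem 3).

In a relativistic field theory, the entanglement Hamiltonian of a half-space is the integral of the energy density against a linear weight, which plays the role of an inverse temperature. This is the theorem of Bisognano and Wichmann \cite{BW}. Conformal invariance gives similar formulas in other geometries \cite{HL,CH,CT} and predicts them for inhomogeneous chains \cite{TRS}.
Their discretizations are widely used as an ansatz for lattice models (see the review \cite{DEFV}).
Justifying this is difficult even for free Fermions. Most eigenvalues of $C$ are exponentially close to $0$ or $1$, and these eigenvalues dominate the matrix elements of $h$. They are invisible in the continuum limit of $C$ and in asymptotic expansions in powers of $1/L$.

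The analytical results on $h$ for a Fermi sea have therefore relied on a commuting operator, of the kind found in time and band limiting \cite{Sle} and now understood as an algebraic Heun operator \cite{GVZ,CNV}.
In this way, Eisler and Peschel obtained the couplings of $h$ for an interval in the uniform chain \cite{EP}, and the conformal weight was recovered from them in \cite{ETP}. The half-line and the ball in a Fermi gas are treated in \cite{Eis2,Eis1}.
For some inhomogeneous chains, numerics and field theory indicate that $h$ is proportional to the Heun operator at low energy \cite{BE,BPV,BBEPV}.
No commuting operator is known for a general Fermi sea or a general shape. As far as we know, neither the locality of $h$ nor the existence of its limit had been established there.

The law that we find near the Fermi surface is simple to describe. Let the subsystem be $L\Omega$, and let $x(t)$ be the classical trajectory of a particle at the Fermi energy, with $x(0)\in\Omega$. A nearby wave packet of small energy $E$ has entanglement energy $L\beta E$, where
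\begin{equation}\label{eq:beta}
 \frac1\beta=\frac1{2\pi}\int_{\{t\,:\,x(t)\notin\Omega\}}\frac{dt}{t^2}.
\end{equation}
For a uniform chain this gives the weights of \cite{BW,HL,CH}. In higher dimensions $\beta$ depends on the direction of motion, so that an ansatz with one temperature at each point fails in general.
Direction-dependent entanglement temperatures were introduced for relativistic fields in \cite{ABCH,ACHP}, and the picture of a Fermi surface as a family of chiral Fermions was applied to entanglement in \cite{Swi}. Formula \eqref{eq:beta} turns these ideas into a theorem on the lattice.

Some of our tools have precedents. The function $z(t)$ of Section \ref{sec:BW} is the one used by Casini and Huerta \cite{CH}. The extremal problem of Section \ref{sec:lim} is modelled on directional Chebyshev constants \cite{Zah,WN}.
The exponential asymptotics of Gram determinants and of small eigenvalues of Toeplitz operators have been studied by pluripotential theory \cite{BB,Fin}, where logarithms of Toeplitz operators on complex manifolds also appear. Our eigenvalue formula \eqref{eq:weyl} is a result of that type. The description of $h$ site by site is the main point here, and its proof does not use that theory.

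The paper is arranged in the following way. Section \ref{sec:loc} introduces the entanglement Hamiltonian and proves its locality. Section \ref{sec:lim} is devoted to the thermodynamic limit and Section \ref{sec:BW} to the law \eqref{eq:beta}.
The next two sections return to Heun operators, for the uniform chain (Section \ref{sec:uni}) and for the Krawtchouk chain (Section \ref{sec:kra}). Open problems are listed in Section \ref{sec:out}. An estimate on the propagation of wave packets is proved in Appendix \ref{app}.

\section{Entanglement Hamiltonians and Fermi seas\label{sec:loc}}

\subsection{Free Fermions on a lattice}

Consider the Hamiltonian $\sum \hat H_{mn}c_m^\dagger c_n$ on $\ZZ^d$, the chemical potential being included in $\hat H$. The correlation matrix of the ground state is the spectral projector $P=\one(\hat H<0)$.
Let $A$ be a finite set of sites and $\Pi$ the projector on $\ell^2(A)$. The reduced density matrix of $A$ is proportional to $\exp(-\sum h_{mn}c_m^\dagger c_n)$, where \cite{Pes}
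\begin{equation}
 h=\ln(1-C)-\ln C,\qquad C=\Pi P\Pi\big|_{\ell^2(A)} .
\end{equation}
Eigenvalues $0$ and $1$ of $C$, if any, correspond to $h=\pm\infty$. We extend $h$ by zero outside $A$ when convenient.

We write $\hat f(k)=\sum_n f_ne^{-in\cdot k}$ for $k\in\TT^d=\RR^d/2\pi\ZZ^d$, and $F(D)$ denotes the operator which multiplies $\hat f$ by $F(k)$.
In this section and in the next one, the state is translation invariant:
\begin{equation}
 P=\one_\Gamma(D),\qquad 1-P=\one_{\Gamma'}(D).
\end{equation}
Here the Fermi sea $\Gamma$ and the set $\Gamma'$ are closed, they cover $\TT^d$, and the Fermi surface $\Gamma\cap\Gamma'$ has measure zero.
We assume that each of $\Gamma$ and $\Gamma'$ is a nonempty union of convex bodies of diameter at most $1$, all containing a ball of some fixed radius $r_0$.
This holds when the Fermi surface is a nonempty regular level set of a smooth dispersion relation, and also for the half-filled square lattice.
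The letter $c$ denotes positive constants, independent of $L$, which may change from line to line.

\subsection{Locality}

Our first result requires nothing of the shape of $A$.

\paragraph{Theorem 1.} \textit{Let $A$ be any subset of the ball $|n|\le L$, with $L\geq 2$. For an integer $1\le R\le L$, define the matrix of finite range $h^{(R)}_{mn}=h_{mn}\prod_{i}(1-|m_i-n_i|/R)_+$. Then}
\begin{equation}\label{eq:loc}
 \|h\|\le cL,\qquad \|h-h^{(R)}\|\le \frac{cL}{\sqrt R}.
\end{equation}
\textit{Moreover, for all $r\in\ZZ^d$ and every unit lattice vector $e$,}
\begin{equation}\label{eq:bv}
 \sum_{n}|h_{n+e+r,n+e}-h_{n+r,n}|\le cL\,|A\,\triangle\,(A+e)| .
\end{equation}
\textit{The constant $c$ depends only on $d$ and $r_0$.}

\medskip
In particular, if the boundary of $A$ has $O(L^{d-1})$ sites, the couplings $h_{n+r,n}/L$ have uniformly bounded variation as functions of $n/L$. They therefore converge in $L^1$ along subsequences.

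\paragraph{Propagation of smallness.} The proof starts from an inequality of Remez type: if $f$ is supported in $|n|\le L$, with $L\ge1$, then for all $\delta\ge0$
\begin{equation}\label{eq:remez}
 \max_{\dist(k,\Gamma)\le\delta}|\hat f(k)|\le cL^d e^{cL\sqrt\delta}\,\|\one_\Gamma(D)f\| ,
\end{equation}
and similarly for $\Gamma'$.

To see this, let $Q\subset\Gamma$ be one of the convex bodies, containing the ball $B(k_0,r_0)$. Take $f\neq0$ and set $m=\max_Q|\hat f|$, $M=\max_{\TT^d}|\hat f|$ and $\rho=2+2\pi\sqrt d/r_0$.
For $k_1,k_2\in Q$, the function $F(\zeta)=\hat f(k_1+\zeta(k_2-k_1))$ has exponential type at most $L$ and is bounded by $M$ on $\RR$. Hence $|F|\le Me^{\rho L}$ for $|\zeta|\le\rho$, while $|F|\le m$ on $[0,1]$.
The two-constants theorem gives
\begin{equation}
 |F(\zeta)|\le m\,(Me^{\rho L}/m)^{\omega(\zeta)},
\end{equation}
where $\omega$ is the harmonic measure of the circle $|\zeta|=\rho$ in the disc slit along $[0,1]$. One has $\omega(\zeta)\le c|\zeta-1|^{1/2}$, and $\omega\le\omega_0<1$ for $|\zeta|\le\rho/2$.

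By convexity, a point at distance $\delta$ from $Q$ can be written $k_0+\zeta(k_2-k_0)$ with $k_2\in Q$ and $\zeta=1+\delta/r_0$. The whole torus is reached with $\zeta\le\rho/2$, so that $M\le e^{cL}m$. It follows that $|F(\zeta)|\le m\exp(cL|\zeta-1|^{1/2})$, and thus $|\hat f|\le me^{cL\sqrt\delta}$ within distance $\delta$ of $Q$.
Cauchy's formula on the circle $|\zeta-1|=L^{-2}$ also gives $|(k_2-k_1)\cdot\nabla\hat f(k_2)|\le cL^2m$. Letting $k_1$ vary in $B(k_0,r_0)$, we get $|\nabla\hat f|\le cL^2m$ on $Q$.
Therefore $|\hat f|\ge m/2$ on a homothetic copy of $Q$ inside $Q$, with ratio of order $L^{-2}$. This yields $m\le cL^d\|\one_\Gamma(D)f\|$ and proves \eqref{eq:remez}.

\paragraph{Range of the couplings.} For $f\in\ell^2(A)$ one has $\langle f,Cf\rangle=\|\one_\Gamma(D)f\|^2$. Taking $\delta=\pi\sqrt d$ in \eqref{eq:remez} gives $C\ge e^{-cL}$, and likewise $1-C\ge e^{-cL}$. Hence $\|h\|\le cL$.

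Let $U_s$ be the multiplication by $e^{is\cdot n}$, which translates $\hat f$ by $s$. Relation \eqref{eq:remez} implies
\begin{equation}
 U_s^\dagger CU_s\le cL^{2d}e^{cL\sqrt{|s|}}\,C .
\end{equation}
The logarithm is operator monotone, so that $U_s^\dagger(\ln C)U_s-\ln C\le c(L\sqrt{|s|}+\ln L)$. Replacing $s$ by $-s$ and conjugating gives the opposite bound. The same holds for $1-C$, and we obtain
\begin{equation}
 \|U_s^\dagger hU_s-h\|\le c\,(L\sqrt{|s|}+\ln L).
\end{equation}
Now $h^{(R)}$ is the average of $U_s^\dagger hU_s$ against the product of $d$ Fej\'er kernels of order $R$. The average of $\sqrt{|s|}$ is $O(R^{-1/2})$, and $\ln L\le cL/\sqrt R$. This proves \eqref{eq:loc}.

\paragraph{Variation of the couplings.} Let $A'\subset A$. The entanglement Hamiltonian $h'$ of $A'$, extended by zero to $A$, corresponds to $C'=C|_{A'}\oplus\frac12$, and $C-C'$ has rank at most $2|A\setminus A'|$. We write
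\begin{equation}
 h'-h=\int_\RR\Big(\frac1{1+e^{h-t}}-\frac1{1+e^{h'-t}}\Big)dt,\qquad \frac1{1+e^{h-t}}=\frac{e^tC}{1+(e^t-1)C}.
\end{equation}
By the resolvent identity, the integrand has rank at most $2|A\setminus A'|$. Its norm is at most $\min(1,e^{cL-|t|})$. The trace norm of $h-h'$ is thus at most $cL|A\setminus A'|$.
We apply this to $A'=A\cap(A+e)$, seen as a subset of $A$ and of $A+e$. The entanglement Hamiltonian of $A+e$ is the translate of $h$, and the trace norm bounds the sum of the moduli of the entries along any diagonal. This gives \eqref{eq:bv} and completes the proof of Theorem 1.

\section{Thermodynamic limit\label{sec:lim}}

In this section $A=L\Omega\cap\ZZ^d$, where $\Omega$ is a compact convex set whose interior $\Omega^\circ$ contains $0$. Constants may now depend on $\Omega$.

\paragraph{An extremal problem.} Let $x\in\Omega^\circ$, $k\in\TT^d$, and let $N$ be a positive integer. A \emph{peak} of order $N$ at $(x,k)$ is a vector $f$ supported in $N\Omega\cap\ZZ^d$ such that
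\begin{equation}
 |\hat f(k)|=\max_{\TT^d}|\hat f|=1,\qquad i\nabla\hat f(k)=Nx\,\hat f(k).
\end{equation}
Its \emph{rate} is $-\frac2N\ln\max_\Gamma|\hat f|$. We denote by $\ve_\Gamma(x,k)$ the supremum of the rates of the peaks at $(x,k)$, of all orders. We define $\ve_{\Gamma'}$ in the same way and set
\begin{equation}
 \ve(x,k)=\ve_\Gamma(x,k)-\ve_{\Gamma'}(x,k).
\end{equation}
Our second result says that $L\ve(x,\cdot)$ is the dispersion relation of $h$ around the site $Lx$.

\paragraph{Theorem 2.} \textit{The function $\ve$ is bounded and continuous on $\Omega^\circ\times\TT^d$, and $|\ve|$ is concave in $x$. It is negative for $k\notin\Gamma'$, positive for $k\notin\Gamma$ and zero on the Fermi surface.
If $x\in\Omega^\circ$ and $g=g_L$ are unit vectors supported in $|n-Lx|=o(L)$, then}
\begin{equation}\label{eq:lim}
 \lim_{L\to\infty}\big\|\big(L^{-1}h-\ve(x,D)\big)g\big\|=0 .
\end{equation}
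\textit{In particular, for $n/L\to x$, for every $r\in\ZZ^d$ and every continuous function $F$,}
\begin{align}
 \frac{h_{n+r,n}}{L}&\longrightarrow\int_{\TT^d}\ve(x,k)\,e^{ik\cdot r}\frac{dk}{(2\pi)^d},\label{eq:hop}\\
 \frac1{L^d}\tr_{\ell^2(A)} F(h/L)&\longrightarrow\int_\Omega\int_{\TT^d}F(\ve(x,k))\frac{dk\,dx}{(2\pi)^d}.\label{eq:weyl}
\end{align}

For example, the probability that $A$ contains no particle is $\det(1-C)$. By \eqref{eq:weyl}, its logarithm is asymptotic to $-L^{d+1}\iint\ve_{\Gamma'}\,dk\,dx/(2\pi)^d$.

We set $\Lambda=-L^{-1}\ln C$. Since $\Gamma$ and $\Gamma'$ play symmetric roles, it is enough to prove \eqref{eq:lim} for $\Lambda$ and $\ve_\Gamma$ in place of $h/L$ and $\ve$.

\paragraph{Properties of the dispersion relation.} The convolution of peaks at $(x_1,k)$ and $(x_2,k)$, of orders $N_1$ and $N_2$, is a peak of order $N_1+N_2$. This is where the convexity of $\Omega$ enters. Its position is the mean of $x_1$ and $x_2$ with weights $N_1$ and $N_2$, and its rate is at least the same mean of the two rates. The convolution powers $f^{*m}$ have the same rate as $f$.

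For large $N$, the point $Nx$ is the mean of a probability $(p_n)$ whose support is all of $N\Omega\cap\ZZ^d$. Then $p_ne^{ik\cdot n}$ is a peak at $(x,k)$. It is \emph{strict}, in the sense that $|\hat f|<1$ away from $k$.
Thus $\ve_\Gamma>0$ for $k\notin\Gamma$, while clearly $\ve_\Gamma=0$ for $k\in\Gamma$. Convolving a high power of any peak with this one shows that the supremum defining $\ve_\Gamma$ may be restricted to strict peaks.

Applying \eqref{eq:remez} to $f^{*m}$ and letting $m\to\infty$, we get for every peak of order $N$
\begin{equation}\label{eq:remez2}
 \max_{\dist(k',\Gamma)\le\delta}|\hat f(k')|\le e^{cN\sqrt\delta}\max_\Gamma|\hat f| .
\end{equation}
With $\delta=\pi\sqrt d$, this shows that $\ve_\Gamma\le c$. Since $U_sf$ is a peak at $(x,k+s)$, it also shows that $|\ve_\Gamma(x,k+s)-\ve_\Gamma(x,k)|\le c\sqrt{|s|}$.
Finally, the peaks $f_1^{*N_2}*f_2^{*N_1}$ show that $\ve_\Gamma$ is midpoint concave in $x$. Being bounded, it is concave and continuous in $x$. The first assertions of the theorem follow.

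\paragraph{Localized vectors.} A bounded family $g=g_L$ in $\ell^2(\ZZ^d)$ is called \emph{$\delta$-localized} at $(x,k)$ if
\begin{equation}
 \|\one(|n/L-x|>\delta)\,g\|+\|\one(|D-k|>\delta)\,g\|\longrightarrow0 .
\end{equation}
The main step is the following.

\paragraph{Lemma 1.} \textit{Let $(x,k)\in\Omega^\circ\times\TT^d$, $\tau_0=\ve_\Gamma(x,k)$ and $\eta>0$. If $\delta$ is small enough, every family which is $\delta$-localized at $(x,k)$ satisfies $\|\one(|\Lambda-\tau_0|>\eta)\,\Pi g\|\to0$.}

\medskip
We treat the two sides separately. The constants $c$ in this proof do not depend on $\delta$.

\paragraph{Lower bound.} Choose a strict peak $f$ at $(x,k)$, of order $N$ and rate $\tau>\tau_0-\eta/4$, and choose $0<\alpha<1$ with $\alpha\tau<\eta/4$.
Let $m=\lfloor(1-\alpha)L/N\rfloor$, and let $w$ be the unit vector $f^{*m}/\|f^{*m}\|$ translated by a lattice vector $\alpha Lx+O(1)$.

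Since $\hat f$ is Lipschitz, $\|f^{*m}\|^{-1}\le cm^{d/2}$. As the peak is strict, $\hat w$ concentrates at $k$.
The Fourier transform of $(n-mNx)f^{*m}$ is $m\hat f^{m-1}(i\nabla\hat f-Nx\hat f)$. The last factor vanishes at $k$, so this vector has norm $o(m)\|f^{*m}\|$. Hence $w$ is $\delta$-localized at $(x,k)$ for every $\delta>0$.
Its support lies in $(1-\alpha)L\Omega+\alpha Lx+O(1)$. If $3\delta<\alpha\dist(x,\partial\Omega)$ and $L$ is large, it stays in $A$ under translations of length at most $2\delta L$.

We now expand $g$ on the vectors $w_{a,s}(n)=e^{is\cdot n}w(n-a)$:
\begin{equation}\label{eq:gabor}
 g=\sum_{a\in\ZZ^d}\int_{\TT^d}\langle w_{a,s},g\rangle\,w_{a,s}\,\frac{ds}{(2\pi)^d}.
\end{equation}
The map $g\mapsto\langle w_{a,s},g\rangle$ is an isometry. By Parseval's identity, the marginal of $|\langle w_{a,s},g\rangle|^2$ in $a$ is $\sum_n|w(n-a)|^2|g(n)|^2$, and its marginal in $s$ is the similar correlation of $|\hat w|^2$ and $|\hat g|^2$.
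Restricting \eqref{eq:gabor} to $|a|\le2\delta L$ and $|s|\le2\delta$ therefore gives a vector $g'\in\ell^2(A)$ with $\|g-g'\|\to0$.
By \eqref{eq:remez2},
\begin{equation}
 \langle g',Cg'\rangle\le cL^{3d}e^{cL\sqrt\delta-mN\tau}\le e^{-L(\tau_0-3\eta/4)}
\end{equation}
for small $\delta$ and large $L$. Since $C=e^{-L\Lambda}$, we conclude that $\|\one(\Lambda<\tau_0-\eta)g'\|^2\le e^{-L\eta/4}$.

\paragraph{Upper bound.} Let $\tau=\tau_0+\eta$ and $u=\one(\Lambda>\tau)\Pi g$. Suppose that $\|u\|$ stays away from zero along a sequence of values of $L$. We shall extract from $u$ a peak whose rate is too large.

Fix an integrable function $\phi\ge0$ on $\RR^d$ which is maximal only at $0$ and whose Fourier transform is supported in the unit ball. A product of squared cardinal sines will do.
Let $p$ be the probability density proportional to $\phi^{\lfloor\delta L\rfloor}$. Its mass outside $B(0,\delta)$ is exponentially small in $L$.
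Let $F_1$ be the convolution of $p$ with the indicator of $B(x,2\delta)$, and $F_2$ its convolution with the periodized indicator of $B(k,2\delta)$.
These functions take values in $[0,1]$. They are exponentially close to $1$ on the balls of radius $\delta$ and to $0$ outside the balls of radius $3\delta$.
Moreover $F_2$ is a trigonometric polynomial with frequencies of length at most $\delta L$, and $F_1(n/L)$ is a superposition of the operators $U_s$ with $|s|\le\delta$, of total weight at most $cL^d$. Put
\begin{equation}
 f=F_1(n/L)\,F_2(D)\,u .
\end{equation}
It is supported in $N\Omega$, with $N=\lceil(1+c\delta)L\rceil$. Since $g$ is $\delta$-localized, $\langle g,f\rangle=\|u\|^2+o(1)$. Hence $M=\max|\hat f|\ge\|f\|$ stays away from zero.

The function $\hat f$ is exponentially small outside $B(k,4\delta)$, so that $M$ is attained at a point $k'$ of this ball. At such a maximum, $x'=i\nabla\hat f(k')/(N\hat f(k'))$ is real.
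The components $f_n$ with $|n-Lx|>3\delta L$ are exponentially small. Bernstein's inequality, applied to the remaining ones, gives $|Nx'-Lx|\le3\delta L+o(1)$.
Thus $f/M$ is a peak at a point $(x',k')$ within distance $c\delta$ of $(x,k)$.

On the other hand, $\|\one_\Gamma(D)u\|\le ce^{-L\tau/2}$, and \eqref{eq:remez} gives $\max_\Gamma|\hat f|\le cL^{2d}e^{cL\sqrt\delta-L\tau/2}$.
For large $L$ we get $\ve_\Gamma(x',k')\ge\tau_0+\eta-c\sqrt\delta$. For small $\delta$ this contradicts the continuity of $\ve_\Gamma$. Lemma 1 is proved.

\paragraph{End of the proof of Theorem 2.} Let $g$ be as in the theorem and fix $\eta>0$. By compactness, we can divide $\TT^d$ into finitely many cubes $S_i$, each contained in a ball $B(k_i,\delta_i)$ such that Lemma 1 holds at $(x,k_i)$ with $\delta_i$, and on which $|\ve_\Gamma(x,\cdot)-\ve_\Gamma(x,k_i)|\le\eta$.

The family $\one_{S_i}(D)g$ is $\delta_i$-localized at $(x,k_i)$. Indeed, $\one_{S_i}(D)$ is a tensor product of one-dimensional projectors with entries $O(1/|m-n|)$. The block of such a projector between an interval of length $o(L)$ and the sites at a distance at least of order $L$ has Hilbert--Schmidt norm $o(1)$.

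Let $G_j$ be the sum of the $\one_{S_i}(D)g$ for which $j\eta\le\ve_\Gamma(x,k_i)<(j+1)\eta$. These vectors are orthogonal and their sum is $g$.
Each $G_j$ lies in the spectral subspace of $\ve_\Gamma(x,D)$ for $[(j-1)\eta,(j+2)\eta]$ and, up to $o(1)$, in that of $\Lambda$ for the same interval. In the identity
\begin{equation}
 (\Lambda-\ve_\Gamma(x,D))g=\sum_j(\Lambda-j\eta)G_j-\sum_j(\ve_\Gamma(x,D)-j\eta)G_j,
\end{equation}
the terms of index $j$ have norm at most $2\eta\|G_j\|+o(1)$. In each sum, terms whose indices differ by $4$ or more are orthogonal up to $o(1)$. The norm of the left-hand side is thus at most $8\eta+o(1)$, which proves \eqref{eq:lim}.

Taking for $g$ the basis vector at the site $n$ gives \eqref{eq:hop}. For this $g$, the vector $\ve(x,D)^jg$ is the translate of a fixed element of $\ell^2(\ZZ^d)$, so that \eqref{eq:lim} can be iterated, using $\|h\|\le cL$.
The diagonal entries of $F(h/L)$ therefore converge to $\int F(\ve(x,k))dk/(2\pi)^d$ for polynomials $F$, hence for all continuous $F$. Dominated convergence gives \eqref{eq:weyl}.

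\section{Lattice Bisognano--Wichmann law\label{sec:BW}}

\subsection{Local temperature}

We now drop both the convexity and the translation invariance. Let $\Omega\subset\RR^d$ be bounded, let $A=L\Omega\cap\ZZ^d$, and take
\begin{equation}\label{eq:H}
 \hat H_{n,n+r}=\gamma_r\Big(\frac{n+r/2}{L}\Big),\qquad \cE(x,k)=\sum_r\gamma_r(x)e^{ik\cdot r}.
\end{equation}
The couplings $\gamma_r$ are finite in number, satisfy $\gamma_{-r}=\overline{\gamma_r}$ on $\RR^d$, and are bounded and holomorphic in a complex strip around $\RR^d$. The classical trajectories are the solutions of $\dot x=\nabla_k\cE$, $\dot k=-\nabla_x\cE$.
Let $g_{x,k}$ be the unit vector proportional to $\exp(ik\cdot n-|n-Lx|^2/2L)$. Its width is $L^{-1/2}$ both in $n/L$ and in $D$, so that $\|(\hat H-\cE(x,k))g_{x,k}\|=O(L^{-1/2})$. Here is our third result.

\paragraph{Theorem 3.} \textit{Let $x_0\in\Omega^\circ$ and $\cE(x_0,k_0)=0$. Suppose that the trajectory $x(t)$, $t\in\RR$, issued from $(x_0,k_0)$ leaves $\overline\Omega$ at some time, and that the set of times it spends on $\partial\Omega$ has measure zero. Define $\beta$ by \eqref{eq:beta}. Then for every $\eta>0$ there is a neighbourhood of $(x_0,k_0)$ such that, for all its points $(x,k)$ with $E=\cE(x,k)\neq0$,}
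\begin{equation}\label{eq:BW}
 \lim_{L\to\infty}\Big\|\one\Big(\Big|\frac{h}{LE}-\beta\Big|>\eta\Big)\,\Pi g_{x,k}\Big\|=0 .
\end{equation}

The form \eqref{eq:H} is used only through the following fact, proved in Appendix \ref{app}. For all $t_1,\delta>0$ there is $\kappa>0$, independent of $(x,k)$, such that for large $L$
\begin{equation}\label{eq:prop}
 \big\|\one(|n/L-x(t)|\ge\delta)\,e^{-itL\hat H}g_{x,k}\big\|\le e^{-\kappa L}\qquad(|t|\le t_1),
\end{equation}
where $x(t)$ is the trajectory issued from $(x,k)$.

\subsection{Two trial vectors}

The next statement holds for any family of self-adjoint operators $\hat H$ and finite-rank projectors $\Pi$ depending on $L$, with $P=\one(\hat H<0)$ or $P=\one(\hat H\le0)$.

\paragraph{Lemma 2.} \textit{Let $\cT\subset\RR\setminus\{0\}$ be a nonempty finite union of closed intervals of positive or infinite length, and set $\beta_\cT=2\pi/\int_\cT t^{-2}dt$. Let $g=g_L$ be unit vectors with $\|(\hat H-E)g\|=O(L^{-1/2})$, where $E>0$, and write $g(t)=e^{-itL\hat H}g$.}

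\textit{(a) If $0<\tau'<\tau<\beta_\cT E$ and $\sup_{t\notin\cT}\|(1-\Pi)g(t)\|\le e^{-L\tau/2}$, then $\one(h<L\tau')\Pi g\to0$.}

\textit{(b) If $\tau'>\tau>\beta_\cT E$ and $\sup_{t\in\cT}\|\Pi g(t)\|=o(e^{-L\tau/2})$, then $\one(h>L\tau')\Pi g\to0$.}

\medskip
To prove this, we superpose the $g(t)$ so as to obtain a vector lying exactly above, or exactly below, the Fermi level. The function
\begin{equation}
 z(t)=\frac1{2\pi}\int_\cT\Big(\frac1{t'-t}-\frac1{t'}\Big)dt'
\end{equation}
is holomorphic off $\cT$ and real on $\RR\setminus\cT$, with $z(0)=0$ and $z'(0)=1/\beta_\cT$. It satisfies $|\im z|\le\frac12$, and $\im z(t\pm i0)=\pm\frac12$ inside $\cT$. We define
\begin{equation}\label{eq:chi}
 \chi_\pm(\lambda)=\mp\frac1{2\pi i}\int_\RR\frac{e^{iL(\tau z(t\pm i0)-\lambda t)}}{(t\pm iL^{-2})(1\mp it)}\,dt ,
\end{equation}
and we denote by $\chi^0_\pm$ the same integral over $\RR\setminus\cT$. The upper sign is used for (a) and the lower sign for (b).
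Closing the contour in the half-plane $\pm\im t>0$, which contains no pole, we find
\begin{equation}\label{eq:supp}
 \chi_\pm(\lambda)=0\qquad\text{for }\pm\lambda\le0 .
\end{equation}

We claim that $\chi_\pm^0\to1$ uniformly for $\lambda$ near $E$. By assumption $\pm(E-\tau z'(0))>0$. Hence there is a small disc $|t|\le t_0$ on which $\pm\re(\lambda-\tau z'(t))\ge c$ for these $\lambda$.
In the half-disc $\pm\im t\le0$, the exponential in \eqref{eq:chi} has modulus at most $e^{-cL|\im t|}$. We deform $[-t_0,t_0]$ to the corresponding half-circle, which contributes $O(1/L)$. In doing so we cross the pole $\mp iL^{-2}$, which contributes $1+O(1/L)$.
On the rest of $\RR\setminus\cT$, the integrand is bounded by a fixed integrable function, and the phase is real with third derivative $\tau z'''>0$. By van der Corput's lemma on compact subintervals, this part tends to zero uniformly in $\lambda$. The claim follows.

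For all real $\lambda$ one has $|\chi^0_\pm(\lambda)|\le c\ln L$. The component of $g$ with energies away from $E$ has norm $O(L^{-1/2})$. Therefore
\begin{equation}\label{eq:chi0}
 \|\chi^0_\pm(\hat H)g-g\|\longrightarrow0 .
\end{equation}
The vectors $f_\pm=\chi_\pm(\hat H)g$ are given by \eqref{eq:chi} with $e^{-iL\lambda t}$ replaced by $g(t)$. The factor $e^{iL\tau z}$ has modulus $1$ off $\cT$ and $e^{\mp L\tau/2}$ on $\cT$.

In case (a), we obtain $f_+=g+o(1)$ and $\|(1-\Pi)f_+\|\le ce^{-L\tau/2}\ln L$. By \eqref{eq:supp}, $Pf_+=0$. Hence
\begin{equation}
 \langle\Pi f_+,C\,\Pi f_+\rangle=\|P(1-\Pi)f_+\|^2\le ce^{-L\tau}\ln^2L .
\end{equation}
Since $C\ge\frac12e^{-L\tau'}$ on the subspace $h<L\tau'$, the component of $\Pi f_+$ in this subspace tends to zero.

In case (b), we obtain $\|f_-\|\le ce^{L\tau/2}$. The contribution of $\cT$ to $\Pi f_-$ is $o(1)$ by hypothesis, so that $\Pi f_-=\Pi g+o(1)$. By \eqref{eq:supp}, $f_-=Pf_-$. Since $C=(\Pi P)(\Pi P)^\dagger\le e^{-L\tau'}$ on the subspace $h>L\tau'$,
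\begin{equation}
 \|\one(h>L\tau')\Pi Pf_-\|\le e^{-L\tau'/2}\|f_-\|\longrightarrow0 .
\end{equation}
Lemma 2 is proved.

\paragraph{End of the proof of Theorem 3.} We may assume $\eta<\beta$. The open sets $\{t:x(t)\in\Omega^\circ\}$ and $\{t:x(t)\notin\overline\Omega\}$ cover almost all of $\RR$.
Let $\cT_a$ be the complement of a finite union of bounded open intervals, one of which contains $0$, with closures in the first set. Let $\cT_b$ be a finite union of compact intervals in the second set.
We can choose them so that $\beta_{\cT_a}$ and $\beta_{\cT_b}$ are within $\eta/4$ of $\beta$.

By \eqref{eq:prop} and the continuity of the classical flow, there is $\kappa>0$ such that, for all $(x,k)$ near $(x_0,k_0)$, the suprema in (a) for $\cT_a$ and in (b) for $\cT_b$ are at most $e^{-\kappa L}$. We shrink the neighbourhood so that $\beta|E|<\kappa$.
For $E>0$, relation \eqref{eq:BW} follows from (a) with $\tau=(\beta-\eta/2)E$, $\tau'=(\beta-\eta)E$ and from (b) with $\tau=(\beta+\eta/2)E$, $\tau'=(\beta+\eta)E$.
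For $E<0$, we replace $(\hat H,P,h,t)$ by $(-\hat H,1-P,-h,-t)$, which does not change $\beta$.

\subsection{Translation invariant case}

Let the couplings be constant, with $\Gamma=\{\cE\le0\}$ and $\Gamma'=\{\cE\ge0\}$ as in Section \ref{sec:loc}, and let $\Omega$ be convex. Take a point $k_0$ of the Fermi surface with velocity $v=\nabla\cE(k_0)\ne0$. Let $\ell_\pm$ be the distances from $x$ to $\partial\Omega$ in the directions $\pm v$. Comparing Theorems 2 and 3 on the vectors $g_{x,k}$, we get
\begin{equation}\label{eq:chord}
 \lim_{k\to k_0,\ \cE(k)\neq0}\ \frac{\ve(x,k)}{\cE(k)}=\frac{2\pi}{|v|}\,\frac{\ell_+\ell_-}{\ell_++\ell_-}.
\end{equation}
For the unit ball, the right-hand side is $\pi(1-|x|^2)/(|v|\sqrt{1-|x_\perp|^2})$, where $x_\perp$ is the component of $x$ orthogonal to $v$.
If the Fermi velocity takes two non-parallel values, $\ve$ is therefore not of the form $\beta(x)\cE(k)$, even to first order at the Fermi surface.

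\section{Uniform chain and Heun operator\label{sec:uni}}

Take $d=1$, $\Omega=[-1,1]$ and $\cE(k)=\cos k_F-\cos k$ with $0<k_F<\pi$, and let $L$ be an integer. The matrix $C$ commutes with the tridiagonal matrix \cite{Sle}
\begin{equation}
 T_{nn}=(L^2-n^2)\cos k_F,\qquad T_{n,n+1}=T_{n+1,n}=-\tfrac12(L-n)(L+n+1).
\end{equation}
The local dispersion relation of $T/L^2$ is $W(x,k)=(1-x^2)\cE(k)$. In this case the extremal problem can be solved, and its solution is a function of $W$ alone:
\begin{equation}\label{eq:Phi}
 \ve=\Phi(W),\qquad \Phi(w)=2w\int_0^1\sqrt{\frac{1-u}{u}}\ \frac{du}{\sqrt{1-(\cos k_F-uw)^2}}.
\end{equation}
Such a relation between the eigenvalues of $h$ and $T$ goes back to the asymptotic analysis of Slepian \cite{Sle} and underlies \cite{EP}. We derive it here from Theorem 2, so that \eqref{eq:hop} gives the limit of every coupling.

The exchange of particles and holes reduces the proof to the case $k\notin\Gamma$. For $0<w<w_1=1+\cos k_F$, let $\Delta_w=\{k:\cE(k)\ge w\}$ and define, for $\im k>0$,
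\begin{equation}
 X_w(k)=\sqrt{1-w/\cE(k)},\qquad \varphi_w(k)=\im\int_\pi^kX_w(k')\,dk',
\end{equation}
with the principal square root. We extend $\varphi_w$ by $\varphi_w(\bar k)=\varphi_w(k)$.
The boundary values of $X_w$ are nonnegative on $\Gamma\cup\Delta_w$ and imaginary in the two gaps between these arcs. Hence $\varphi_w$ is continuous, periodic, harmonic off $\Gamma\cup\Delta_w$ and equal to $|\im k|+O(1)$. It vanishes on $\Delta_w$, is negative in the gaps and equals $-\Phi(w)/2$ on $\Gamma$.

Let $f$ be a peak of order $N$ at $(x,k)$ with rate at least $\Phi(w)$. The maximum principle gives $\ln|\hat f|\le N\varphi_w$ in the whole plane. Thus $k\in\Delta_w$, and differentiating at $k$ in the two imaginary directions gives $|x|\le X_w(k)$, that is $W(x,k)\ge w$.
Letting $w$ decrease to $W(x,k)$, we deduce that $\ve_\Gamma\le\Phi(W)$ wherever $0<W<w_1$. By continuity, it remains to check that both sides have the same integral over $k\notin\Gamma$.

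Up to an additive constant, $\varphi_w(k)=\int\ln|e^{ik}-e^{ik'}|\,d\nu_w(k')$ for real $k$, where $d\nu_w=\pi^{-1}\re X_w\,dk$ has mass $2$. The mass $\mathcal N(w)=\nu_w(\Delta_w)$ is the area of $\{W>w\}$ divided by $2\pi$.
Let $I(w)=-\iint\ln|e^{ik}-e^{ik'}|\,d\nu_wd\nu_w$. The derivative $\partial_w\nu_w$ has an integrable density supported on $\Gamma\cup\Delta_w$ and has total mass zero, so that
\begin{equation}
 I'(w)=-2\int\varphi_w\,d(\partial_w\nu_w)=-\Phi(w)\,\mathcal N'(w).
\end{equation}
The measure $\nu_0$ is uniform, and $\nu_{w_1}$ is twice the equilibrium measure of the arc $\Gamma$, whose capacity is $\sin(k_F/2)$. Therefore
\begin{equation}
 \iint_{k\notin\Gamma}\Phi(W)\frac{dk\,dx}{2\pi}=I(w_1)-I(0)=-4\ln\sin(k_F/2).
\end{equation}
By \eqref{eq:weyl}, the corresponding integral of $\ve_\Gamma$ is the limit of $-L^{-2}\ln\det C$. Widom's theorem for circular arcs \cite{Wid} states that $\ln\det C=(2L+1)^2\ln\sin(k_F/2)+O(\ln L)$. The two integrals agree and \eqref{eq:Phi} is proved.

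For small $w$ one has $\Phi(w)\sim\pi w/\sin k_F$, which agrees with \eqref{eq:chord}.

\section{Krawtchouk chain and Heun operator\label{sec:kra}}

We finally come back to the model of \cite{BCSV}. In the spin $s$ representation of $\mathfrak{su}(2)$, with $J_3=s-n$ on the site $n\in\{0,\dots,2s\}$, the one-particle Hamiltonian is
\begin{equation}
 \boldsymbol u\cdot\boldsymbol J=\cos(2\theta)J_3+\sin(2\theta)J_1 .
\end{equation}
The $K+1$ lowest levels are filled and $A=\{0,\dots,\ell\}$. With $\omega_F=K+\frac12-s$ and $m_c=s-\ell-\frac12$, the Heun operator of Lie type which commutes with $\Pi$ and $P$ is, up to an additive constant,
\begin{equation}
 T=\{\boldsymbol u\cdot\boldsymbol J-\omega_F\,,\,J_3-m_c\}.
\end{equation}
We let $s\to\infty$ with $\omega_F=as+O(1)$ and $m_c=bs+O(1)$, and we assume that
\begin{equation}
 v^2=\sin^2(2\theta)-a^2-b^2+2ab\cos(2\theta)>0 .
\end{equation}
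This means that the cut lies in the part of the chain which is neither empty nor full; $v>0$ is the Fermi velocity there. We show that at low energy
\begin{equation}\label{eq:hT}
 h\simeq\frac{\pi}{vs}\,T ,
\end{equation}
which is the proportionality proposed in \cite{BPV,BBEPV}.

The precise statement is as follows. For a unit vector $\boldsymbol y\in\RR^3$, let $g_{\boldsymbol y}$ be the normalized coherent state defined by $(\boldsymbol y\cdot\boldsymbol J)g_{\boldsymbol y}=sg_{\boldsymbol y}$. Take $\eta>0$ and a point of the Fermi circle $\boldsymbol u\cdot\boldsymbol y=a$ with $y_3>b$.
\textit{For every $\boldsymbol y$ close enough to this point and not on the circle, $g_{\boldsymbol y}$ is, up to $o(1)$, a combination of joint eigenvectors of $h$ and $T$ on which the ratio of the two sides of \eqref{eq:hT} lies in $[1-\eta,1+\eta]$.}

To prove it, set $L=s$, $\hat H=(\boldsymbol u\cdot\boldsymbol J-\omega_F)/s$ and $E=\boldsymbol u\cdot\boldsymbol y-a$. Then $\|(\hat H-E)g_{\boldsymbol y}\|=O(s^{-1/2})$.
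Up to a phase, $e^{-itL\hat H}g_{\boldsymbol y}$ is the coherent state at the point $\boldsymbol y(t)$ obtained by a rotation of angle $t$ around $\boldsymbol u$. In this state $s-J_3$ has a binomial distribution, and Hoeffding's inequality gives the analogue of \eqref{eq:prop} for $J_3/s$ and $y_3(t)$. The proof of Theorem 3 thus applies.

On the Fermi circle, $y_3(t)=a\cos2\theta+r\cos(t+\psi)$ with $r=\sqrt{1-a^2}\,|\sin2\theta|$. Define $t_0\in(0,\pi)$ by $r\cos t_0=b-a\cos2\theta$, so that $v=r\sin t_0$. The trajectory is inside the subsystem when $|t+\psi|<t_0$ modulo $2\pi$, and we may take $|\psi|<t_0$. Summing \eqref{eq:beta} over the periods gives
\begin{equation}
 \frac{2\pi}\beta=\int_{t_0-\psi}^{2\pi-t_0-\psi}\frac{dt}{4\sin^2(t/2)}=\frac{\sin t_0}{\cos\psi-\cos t_0}=\frac{v}{y_3-b}.
\end{equation}
In the state $g_{\boldsymbol y}$, the distribution of $h/s$ therefore concentrates at $2\pi E(y_3-b)/v$, up to a relative error which is small near the chosen point. That of $T/s^2$ concentrates at $2E(y_3-b)$. Since $h$ and $T$ commute, the statement follows.

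\section{Conclusion and outlook\label{sec:out}}

We have shown that the entanglement Hamiltonian of a Fermi sea is quasi-local, that it has a thermodynamic limit for convex subsystems, and that it obeys the law \eqref{eq:beta} near the Fermi surface.
These properties do not depend on bispectrality. In the Krawtchouk chain the classical motion is sinusoidal, which makes $\beta$ linear in the position, and this is why the bilinear Heun operator reproduces $h$.

Several questions remain open. For a non-convex subsystem, Theorem 1 provides limits along subsequences and Theorem 3 describes $h$ near the Fermi surface, but we have not proved that the limit is unique away from it. For inhomogeneous couplings, only the vicinity of the Fermi surface has been treated. We do not know the optimal power of $R$ in \eqref{eq:loc}.

Our results concern the leading order $L$ of $h$. They do not resolve the eigenvalues of order one, which govern the entropy, nor the bilocal couplings of \cite{CH}, which are of lower order. The Bethe equations of \cite{BCSV} could give access to such corrections in the solvable cases.
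It would also be interesting to know whether \eqref{eq:beta} survives in an interacting Fermi liquid, with the trajectories of the quasi-particles.

\appendix

\section{Propagation of wave packets\label{app}}

We prove \eqref{eq:prop} by a lattice version of the method of exponential weights in phase space \cite{Mar}. It is enough to treat $0\le t\le t_1$, since negative times correspond to $-\hat H$.

Let $(S^rf)_n=f_{n+r}$. For $B=\sum_rb_r(n/L)S^r$, put $\|B\|_\rho=\sum_re^{\rho|r|}\sup_{|\im x|<\rho}|b_r(x)|$. This bounds the operator norm.
We call an operator \emph{admissible} if it has bounded range and if its coefficients are bounded and holomorphic in a strip, uniformly in all parameters. One has
\begin{equation}
 [a\,S^q,b\,S^r]=\Big(a(x)\big(b(x+\tfrac qL)-b(x)\big)-b(x)\big(a(x+\tfrac rL)-a(x)\big)\Big)S^{q+r},\qquad x=\frac nL .
\end{equation}
For admissible $V$ and small $\rho>\rho'$, Cauchy's estimate then gives $\|L[V,B]\|_{\rho'}\le c\|B\|_\rho/(\rho-\rho')$. Iterating $j$ times with steps $\rho/2j$ gives $\|(L\,\mathrm{ad}_V)^jB\|_{\rho/2}\le c^jj!\,\|B\|_\rho$, with $c$ depending on $\rho$. For small $\sigma$, we deduce
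\begin{equation}\label{eq:conj}
 \big\|e^{\sigma LV}Be^{-\sigma LV}-B-\sigma L[V,B]\big\|_{\rho/2}\le c\sigma^2\|B\|_\rho .
\end{equation}
If $V_1,V_2,V_3$ are admissible with sum zero and $Y=e^{\sigma LV_1}e^{\sigma LV_2}e^{\sigma LV_3}$, it follows that $\|(\partial_\sigma Y)Y^{-1}\|\le c\sigma L$. Hence
\begin{equation}\label{eq:three}
 \|e^{\sigma LV_1}e^{\sigma LV_2}e^{\sigma LV_3}\|\le e^{c\sigma^2L}.
\end{equation}

Along the trajectory $(x(t),k(t))$, consider the nonnegative admissible operators
\begin{equation}
 Q_t=e^{-\lambda t}\sum_i\tanh^2\!\big(n_i/L-x_i(t)\big),\qquad Q'_t=e^{-\lambda t}\sum_i\big(1-\cos(D_i-k_i(t))\big),
\end{equation}
and let $V_t=Q_t+Q_t'$. Up to the factor $e^{-\lambda t}$, the symbol of $V_t$ is comparable to $\min(1,\Delta)^2$, where $\Delta$ is the distance to $(x(t),k(t))$ in phase space, and its gradient is at most $c\min(1,\Delta)$.
The Hamiltonian vector field is bounded and Lipschitz. If $\lambda$ is large enough, this symbol is therefore nonincreasing along every classical trajectory.
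Its total time derivative is, up to $O(1/L)$, the symbol of the self-adjoint admissible operator $B_t=\partial_tV_t+iL[\hat H,V_t]$.
Localizing with a quadratic partition of unity on the scale of $\sqrt L$ sites and freezing the coefficients, we obtain $B_t\le cL^{-1/2}$.

Let $g=g_{x,k}$, $g(t)=e^{-itL\hat H}g$ and $\xi(t)=e^{\sigma LV_t}g(t)$, with $\sigma>0$ small. By \eqref{eq:conj} and Duhamel's formula for $\partial_te^{\sigma LV_t}$,
\begin{equation}
 \partial_t\xi=\big(-iL\hat H+\sigma LB_t+O(\sigma^2L)\big)\xi,\qquad\text{hence}\qquad\|\xi(t)\|\le e^{c\sigma^2L+c\sqrt L}\|\xi(0)\| .
\end{equation}
Relation \eqref{eq:three} and $Q'_t\ge0$ give
\begin{equation}
 \|e^{\sigma LQ_t}g(t)\|\le e^{c\sigma^2L}\|\xi(t)\|,\qquad \|\xi(0)\|^2\le e^{c\sigma^2L}\,\|e^{2\sigma LQ_0}g\|\,\|e^{2\sigma LQ'_0}g\| .
\end{equation}
The last two norms are bounded for small $\sigma$, because $g$ is a Gaussian and $\hat g$ is a periodized Gaussian.
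On the sites with $|n/L-x(t)|\ge\delta$ we have $Q_t\ge c_1>0$, where $c_1$ depends on $\delta$ and $t_1$. The left-hand side of \eqref{eq:prop} is thus at most $\exp(-c_1\sigma L+c\sigma^2L+c\sqrt L)$. Taking $\sigma$ small enough proves \eqref{eq:prop}. No constant depends on the initial point.

\end{document}
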